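\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\LL}{\mathbf L}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Real Lagrangians in the Fermat quintic:\\ Floer cohomology from one triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The real locus of the Fermat quintic threefold has 625 translates under the
diagonal symmetry group. Alston calculated the Floer cohomology of most pairs of
these Lagrangians by analyzing holomorphic strips. We give a short calculation
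for all pairs. It recovers his results, settles the cases he left open, and
corrects one case, where a group stated to vanish has rank two.

The proof uses the Floer product in place of strips. Five classes, supported on
the coordinate hyperplanes, determine every differential. Only one nonconstant
curve has to be counted, an explicit triangle, and its sign is not needed.
\end{abstract}

\part{Introduction, definitions and constructions}

\section{Introduction}

Consider the Fermat quintic $X=\{X_0^5+\cdots+X_4^5=0\}\subset\cp^4$ and its real
locus $L\cong\rp^3$. The diagonal matrices whose entries are fifth roots of unity
act on $X$ through a group $G\cong\zz_5^4$, and the Lagrangians $gL$, $g\in G$,
are called the real Lagrangians. Our purpose is to calculate $HF(L,gL)$ for every
$g$.

This problem was posed and largely solved by Alston \cite{A}, and we know of no
later calculation of these groups. His method is to study the strips that define
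the differential. To show that a differential is nonzero, he classifies the strips
of lowest energy and calculates their cokernels, in one case by computer. To show
that it is zero, he constructs an involution of the Kuranishi structure on the
space of strips and determines its effect on orientations. None of these steps
occurs below. We use instead the product on Floer cohomology, which for cleanly
intersecting Lagrangians is part of the general theory in \cite{FOOO,F,O}.

Several ideas come from earlier work. The description of the intersections and
their local systems in Lemma \ref{lem:int} is essentially Alston's; we prove it
again in a uniform way. Controlling Floer differentials by the Leibniz rule is a
method of Buhovsky \cite{Bu} and Biran--Cornea \cite{BC}. Generators attached to
the coordinate hyperplanes, and polygons covering half of a real line, appear in
Sheridan's work on the pair of pants \cite{Sh}. Finally, the matrix factorization
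proposed as the mirror of $L$ (see \cite{MW}) helped to suggest the relations in
Section \ref{sec:rel}. No result of \cite{A}, and no mirror symmetry, is used in
the proofs.

\section{Overview}

\subsection{The problem and summary of results}

Put $\gamma=e^{2\pi i/5}$, and let $g_j$ multiply $X_j$ by $\gamma$. Give $L$ an
orientation and either of its spin structures, and give $gL$ their pushforwards by
$g$. If the five diagonal entries of $g$ are distinct, then $L\cap gL$ is empty
and $HF(L,gL)=0$. After a permutation of the coordinates, every other $g$ is on
the following list, which is numbered as in \cite{A}. Exponents lie in
$\{1,2,3,4\}$, and coefficients are in the Novikov field.

\begin{theorem}\label{thm:main}
The groups $HF=HF(L,gL)$ are as follows.
\begin{enumerate}
\item If $g=1$, then $HF\cong H^*(\rp^3)$.
\item If $g=g_1^r$, then $L\cap gL\cong\rp^2$ and $HF\cong H^*(\rp^2;\Theta)$. The
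local system $\Theta$ is trivial for $r=1,2$ and nontrivial for $r=3,4$. The rank
is $1$ in both cases.
\item If $g=g_1^rg_2^s$ with $r<s$, then $L\cap gL\cong\rp^1$. We have
$HF\cong H^*(\rp^1)$ for $(r,s)=(1,2),(3,4)$, and $HF=0$ otherwise.
\item If $g=g_1^rg_2^r$, then $L\cap gL\cong\rp^1\amalg\rp^0$. We have
$HF\cong H^1(\rp^1)$ for $r=2$, $HF\cong H^0(\rp^1)$ for $r=3$, and
$HF\cong H^*(\rp^1\amalg\rp^0)$ for $r=1,4$.
\item If $g=g_1^rg_2^sg_3^t$ with $r,s,t$ distinct, then $L\cap gL\cong\rp^0$ and
$HF\cong H^*(\rp^0)$.
\item If $g=g_1^rg_2^rg_3^t$ with $r\ne t$, then $L\cap gL\cong\rp^0\amalg\rp^0$.
We have $HF=0$ if $t\equiv3r\pmod 5$, and $HF\cong H^*(\rp^0\amalg\rp^0)$
otherwise.
\end{enumerate}
These isomorphisms are graded, with the shift on each component given by
\eqref{eq:degree}.
\end{theorem}

The cases left unfinished in \cite{A} are $(r,s)=(3,4)$ in (3), $r=1,4$ in (4),
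and $(r,t)=(1,3),(4,2)$ in (6). Theorem \ref{thm:main} contains all the
calculations of \cite{A}, with two corrections. First, \cite{A} asserts that
$HF=0$ in case (3) with $(r,s)=(1,2)$. \emph{That assertion is false}: the rank is
$2$. Remark \ref{rem:error} identifies the curves missing from the count in
\cite{A}. Second, in case (2) our group is the one given in \cite{A}, but its rank
for $r=1,2$ is misstated there as $2$.

\subsection{The method of attack}

Each coordinate hyperplane supports a Floer class $\theta_i$, for $0\le i\le4$.
Counting constant triangles shows that certain generators of the Floer complex are
leading terms of monomials in the $\theta_i$. These generators therefore lift to
cocycles, which gives all the vanishing differentials that are not forced by
degree. Next we prove
\[
\theta_0\theta_1\theta_2\theta_3\theta_4=0,\qquad
\theta_i^4\ \text{ is a multiple of }\ \prod_{j\ne i}\theta_j .
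\]
The first relation lies in a group that is zero for topological reasons. The
second comes from one triangle. Together they force some monomials to be
coboundaries, which gives all the nonzero differentials.

\subsection{Organization}

Section \ref{sec:floer} states the general theory that we use. Part II constructs
the $\theta_i$ and proves the relations. Part III reads off the six cases.

\subsection{Conventions and notation}

We use the Fubini--Study form $\omega$ and the standard complex structure. The
area of a line is $E_0$. The Novikov field over $\rr$ is $\Lambda$, with variable
$T$, valuation ring $\Lambda_0$ and maximal ideal $\Lambda_+$. \emph{Reduction}
means reduction modulo $\Lambda_+$. Floer cohomology is taken over $\Lambda$. The
standard basis of $\zz^5$ is $e_0,\dots,e_4$, and
\[
\one=e_0+\cdots+e_4,\qquad |n|=n_0+\cdots+n_4,\qquad \zeta=e^{\pi i/5}.
\]

The domain of a triangle with sides on $L_0,L_1,L_2$ is the upper half-plane. The
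inputs are at $0$ and $-1$, and the output is at $\infty$. The intervals
$(0,\infty)$, $(-1,0)$, $(-\infty,-1)$ map to $L_0,L_1,L_2$ respectively. This
matches the convention for strips in \cite{A}.

\section{Floer cohomology}\label{sec:floer}

We use the Bott--Morse Floer theory of \cite{FOOO}, in the de Rham model of
\cite[Section 3]{F} and \cite[Section 3]{O}. Alston uses the singular chain model
of the same theory over $\qq$; see \cite[Section 1]{F} for the relation between
the models. Extending scalars from $\qq$ to $\rr$ does not change graded
dimensions.

Fix a finite collection of closed oriented Lagrangians with spin structures, any
two of which intersect cleanly. Two members may have the same underlying
submanifold. Assume that each has constant phase for a holomorphic volume form on
$X$. We need four standard facts.

\medskip\noindent\textbf{(F1) Operations.}
There is a filtered $A_\infty$-category with morphism spaces
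\[
CF(L_0,L_1)=\bigoplus_R\Omega^*(R;\Theta_R)\,\widehat\otimes\,\Lambda_0 ,
\]
where $R$ runs over the components of $L_0\cap L_1$ and $\Theta_R$ is a
$\{\pm1\}$-local system. We have $m_k=\sum_ET^Em_{k,E}$, where $m_{0,0}=0$ and
$m_{1,0}=\pm d$. Every other $m_{k,E}$ pulls back its inputs to the moduli space
of stable $(k+1)$-gons of energy $E$ and pushes their product forward by the
output evaluation map. Bounding cochains have reduction zero. Inserting them into
the $m_k$ gives a differential, and a product of cocycles which is associative up
to sign on cohomology.

\medskip\noindent\textbf{(F2) Local systems} (\cite[Section 8.8]{FOOO},
\cite[Section 3]{O}).
Suppose we have a continuous family of paths of oriented Lagrangian planes from
$T_xL_0$ to $T_xL_1$, for $x\in R$, all containing $T_xR$. Suppose the family has
a spin structure extending those of $L_0$ and $L_1$. Then $\Theta_R$ is the
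determinant line of the associated Cauchy--Riemann operators, in the directions
normal to $R$, on a disc with one outgoing strip-like end. Changing one of the two
spin structures by a real line bundle tensors $\Theta_R$ with the restriction of
that bundle.

\medskip\noindent\textbf{(F3) Gradings} (\cite{Se}, \cite[Section 3.7]{FOOO}).
Along $R$, the plane $TL_1$ is obtained from $TL_0$ by turning orthogonal lines
through angles $\alpha_j\in(0,\pi)$. Put $w(R)=\sum\alpha_j/\pi$. Polygons with
inputs on $R_1,\dots,R_k$ and output on $R_0$ have virtual dimension
\[
\dim R_0+w(R_0)-w(R_1)-\cdots-w(R_k)+k-2 .
\]
This is Riemann--Roch: the phase is constant along each side, so only the corners
contribute to the Maslov index. Give a $p$-form on $R$ the \emph{weight} $p+w(R)$.
Then the differential raises weight by $1$, and the product adds weights. If $L_0$
and $L_1$ are graded by constants $\phi_0$ and $\phi_1$, the absolute degree is
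the weight plus $\phi_0-\phi_1$.

\medskip\noindent\textbf{(F4) Minimal model} (homological perturbation;
\cite[Section 5.4]{FOOO}).
Put $H=\bigoplus_RH^*(R;\Theta_R)$. Then $CF(L_0,L_1)$ is homotopy equivalent to a
complex $(H\otimes\Lambda_0,\delta)$ in which $\delta$ has reduction zero. The
equivalences preserve weight, and their reductions induce the identity on $H$.

\medskip
We say that $h\in H$ \emph{lifts} if it is the reduction of a $\delta$-cocycle of
the same weight. If a basis of $H$ in some weight lifts, then $\delta$ vanishes in
that weight, since the lifts form a basis over $\Lambda_0$.

The real Lagrangians have constant phase, because the Poincar\'e residue form is
real on $L$ and is multiplied by a constant under each $g$. They have bounding
cochains of degree $1$ because $H^2(L;\rr)=0$, and these are unique up to gauge
equivalence because $H^1(L;\rr)=0$ \cite{FOOO}. The proof works for any choice, so
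it covers the choice $0$ made in \cite{A}.

When $\Theta_R$ is trivial, write $1_R$ for one of its two flat unit sections.
Both of our curve counts use the following criterion.

\begin{lemma}\label{lem:count}
Let $R_0,R_1,R_2$ have trivial local systems, with $w(R_0)=w(R_1)+w(R_2)$, and let
$x\in R_0$. Suppose that exactly one stable triangle $u$ of energy $E$ has inputs
on $R_1,R_2$ and output $x$. Suppose that its domain is smooth, and that no
nonzero element of the kernel of its linearized operator $D_u$ vanishes at the
output. Then $m_{2,E}(1_{R_1},1_{R_2})$ has value $\pm1$ at $x$.
\end{lemma}
\begin{proof}
A disc with three boundary points has no moduli, so $D_u$ has index $\dim R_0$ by
(F3). Its kernel injects into $T_xR_0$. Hence $D_u$ is onto and
$\ker D_u\to T_xR_0$ is an isomorphism. The fiber of the moduli space over $x$ is
thus a single transversely cut out point. Its count is $\pm1$ for all small
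perturbations.
\end{proof}

\part{Properties of real Lagrangians}

\section{Real Lagrangians and their intersections}

Let $P=\{Y_0+\cdots+Y_4=0\}\cong\cp^3$, and let $f:X\to P$ be the finite map
$Y_i=X_i^5$. It takes each real Lagrangian homeomorphically onto the real locus
$\rp^3$ of $P$. Let $N$ be the real hyperplane bundle on a real Lagrangian. Then
$N\cong N^{\otimes5}$ is the pullback of the nontrivial line bundle on $\rp^3$.

For $b\in\zz^5$ put $g^b=\operatorname{diag}(\gamma^{3b_i})$ and $L_b=g^bL$. Since
$\gamma^3=-\zeta$, the points of $L_b$ are those points of $X$ that have
homogeneous coordinates $X_i\in\zeta^{b_i}\rr$. Define
\[
\LL_b=\bigl(L_b,\ \text{the pushforward spin structure twisted by }
N^{\otimes|b|}\bigr).
\]
Write $b\equiv b'$ if $b-b'\in5\zz^5+\zz\one$. Then $\LL_b=\LL_{b'}$ whenever
$b\equiv b'$ and $|b|-|b'|$ is even. So the $\LL_b$ form a finite collection,
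consisting of each real Lagrangian with each of its two spin structures.

We abbreviate $HF(\LL_b,\LL_{b+n})$ to $HF(n)$, and likewise for $CF$. Every
statement about these groups holds for all $b$. In proofs we may apply $g^{-b}$
and assume $b=0$, since the spin structure on $L$ was arbitrary.

Call $c\in\{0,1,2,3,4\}^5$ \emph{admissible} if at least two of its entries are
zero. For such $c$ put
\[
R_c=L_b\cap\{X_i=0\text{ for all $i$ with }c_i\ne0\}.
\]
If $c$ has $z$ zero entries, then $f$ identifies $R_c$ with a linear $\rp^{z-2}$.

\begin{lemma}\label{lem:int}
The intersection of $\LL_b$ and $\LL_{b+n}$ is clean. Its components are the $R_c$
with $c$ admissible and $c\equiv n$. Moreover,
\[
w(R_c)=|c|/5,\qquad \Theta_{R_c}\cong N^{\otimes(|c|+|n|)} .
\]
\end{lemma}
\begin{proof}
A real point of $X$ lies on $L_n$ exactly when $n_i$ is constant modulo $5$ on the
set of its nonzero coordinates. That set has at least two elements. Subtracting
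the constant from $n$ and reducing modulo $5$ gives $c$. Different $c\equiv n$
have no common zero entry, so the $R_c$ are disjoint.

Where $X_i=0$, the direction $\partial/\partial X_i$ is tangent to $X$. So along
$R_c$ we have orthogonal splittings
\begin{equation}\label{eq:split}
TL=TR_c\oplus\bigoplus_{c_i\ne0}N_i,\qquad
TL_n=TR_c\oplus\bigoplus_{c_i\ne0}\zeta^{c_i}N_i,\qquad N_i\cong N .
\end{equation}
This proves cleanness and the formula for $w$.

The map $g^n=g^c$ fixes $R_c$. It acts on $N_i\otimes\cc$ by $\gamma^{a_i}$, where
$a_i\in\{1,2,3,4\}$ satisfies $2a_i=c_i+5\epsilon_i$, and $\epsilon_i\in\{0,1\}$
is the parity of $c_i$. Multiplying each $N_i$ by $e^{2\pi i a_it/5}$,
$0\le t\le1$, gives a family of paths from $TL$ to $TL_n$. It carries the
orientation and spin structure of $L$ to their pushforwards. The operator in (F2)
is $\bigoplus N_i\otimes D_i$, where $D_i$ is a fixed scalar operator whose
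boundary line turns through $\pi c_i/5+\pi\epsilon_i$. A turn through an angle in
$(0,\pi)$ gives index $0$, and a further half-turn lowers the index by $1$. So the
determinant line is $\bigotimes N_i^{\otimes\epsilon_i}\cong N^{\otimes|c|}$. The
twist in the definition of $\LL_n$ contributes $N^{\otimes|n|}$.
\end{proof}

Write $1_c$ for $1_{R_c}$. By Lemma \ref{lem:int}, the minimal model of $CF(e_i)$
is $H^*(\rp^2;\rr)\otimes\Lambda_0$, which has rank one. So for each object
$\LL_b$ we may choose a cocycle
\[
\theta_i\in CF(\LL_b,\LL_{b+e_i})\quad\text{of weight $1/5$, with reduction }
1_{e_i}.
\]
A \emph{word of content} $c\in\zz_{\ge0}^5$ is a product
$\theta_{i_1}\cdots\theta_{i_k}$, bracketed from the left, in which $\theta_i$
occurs $c_i$ times. It is a cocycle of weight $|c|/5$ in $CF(c)$.

\section{Holomorphic triangles}

\subsection{Constant triangles}

\begin{prop}\label{prop:const}
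If $c\ne0$ is admissible, then every word of content $c$ has reduction $\pm1_c$.
\end{prop}
\begin{proof}
By induction, it suffices to show that $m_{2,0}(1_c,1_{e_i})=\pm1_{c+e_i}$ when
$c\neq0$ and $c+e_i$ is admissible. The three local systems are trivial and the
weights add, by Lemma \ref{lem:int}. The triangles of energy zero are the constant
maps to the intersection of the two input components, and this intersection is
$R_{c+e_i}$.

Consider the constant triangle at $x\in R_{c+e_i}$. By \eqref{eq:split}, we can
identify $T_xX$ with $\cc^3$ so that the tangent spaces of all three Lagrangians
are products of lines of the form $\zeta^k\rr$. An element $\xi$ of the kernel is
a holomorphic map to $\cc^3$, continuous on the closed triangle, with boundary
values in these spaces. The fifth power of each coordinate of $\xi$ is real on the
boundary, and hence is constant. Thus $\xi$ is constant, and it is zero if it
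vanishes at the output. Lemma \ref{lem:count} gives the value $\pm1$ at $x$. The
reduction of a cocycle is closed, so this value is the same throughout
$R_{c+e_i}$.
\end{proof}

\subsection{A nonconstant triangle}

Let $u$ be a stable polygon with sides on real Lagrangians. Then $f\circ u$ has
boundary on $\rp^3$, and by Schwarz reflection it doubles to a rational curve of
some degree $d\ge0$. We claim that
\begin{equation}\label{eq:energy}
E(u)=dE_0/10 .
\end{equation}
Indeed, $f\circ u$ has area $dE_0/2$, and $5\omega-f^*\omega$ is a constant
multiple of $dd^c\varphi$, where
\[
\varphi=5\log\textstyle\sum|X_i|^2-\log\sum|X_i|^{10}.
\]
The antiholomorphic involution fixing $L_b$ preserves $\varphi$, so $d^c\varphi$
restricts to zero on $L_b$. Stokes' theorem gives \eqref{eq:energy}. Since $f$ is
finite, $d=0$ only for constant $u$.

\begin{prop}\label{prop:tri}
The class of $\theta_0\theta_1\theta_2\theta_3$ in $HF(\one-e_4)$ is nonzero. The
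same holds after any renumbering of the coordinates.
\end{prop}
\begin{proof}
Take $b=0$. The components for $CF(e_0+e_1+e_2)$ are the point $p=[0:0:0:1:-1]$,
with $w=3/5$, and a circle with $w=8/5$. So $\theta_0\theta_1\theta_2$ is
supported at $p$, and its reduction is $\pm1_p$ by Proposition \ref{prop:const}.
The cocycle $\theta_3$ is supported on a component $R_2\subset\{X_3=0\}$. The only
component for $CF(\one-e_4)$ is $R_0=R_{4e_4}$, which has $w=4/5$ and trivial
local system. Thus the product is a function on $R_0$. It is not a coboundary
unless it is zero, because there are no cochains of lower weight.

Since $p\notin R_2$, every polygon contributing to the product is nonconstant. By
\eqref{eq:energy}, the product is
\[
\pm T^{E_0/10}\,m_{2,E_0/10}(1_p,1_{R_2})+\text{higher powers of }T ;
\]
the bounding cochains affect only the higher powers. Fix
$x=[x_0:x_1:x_2:x_3:0]\in R_0$ with $x_0,\dots,x_3$ real and nonzero. We verify
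the hypotheses of Lemma \ref{lem:count} at $x$.

\emph{Existence and uniqueness.} A stable triangle $u$ with $d=1$ has exactly one
nonconstant component, and it is a disc. The three corners have distinct images,
since $p\ne x$ and neither lies in $\{X_3=0\}$. If there were other components,
one of them would be a constant leaf of the dual tree, and stability would put two
corners on it. So the domain is smooth.

The map $f\circ u$ has degree one, takes $0$ to $f(p)$ and $\infty$ to $f(x)$, and
has $Y_3=0$ at $-1$. These conditions determine it:
\[
f\circ u(z)=[x_0^5z:x_1^5z:x_2^5z:x_3^5(z+1):-x_3^5].
\]
As $f$ is injective on $L$, this determines $u$ on $(0,\infty)$, and hence
everywhere:
\[
u(z)=[x_0z^{1/5}:x_1z^{1/5}:x_2z^{1/5}:x_3(z+1)^{1/5}:-x_3],
\]
with principal fifth roots. Conversely, this map lies in $X$ because
$x_0^5+\cdots+x_3^5=0$. It takes $(0,\infty)$, $(-1,0)$, $(-\infty,-1)$ into $L$,
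$L_{e_0+e_1+e_2}$, $L_{\one-e_4}$, and it has the required corners.

\emph{The kernel.} Let $\xi\in\ker D_u$ vanish at $\infty$. It also vanishes at
$0$, because the component there is a point. The section $\eta=df(\xi)$ is
holomorphic, continuous at the corners, and tangent to $\rp^3$ along the boundary.
It therefore extends by reflection to a holomorphic section of $TP$ over the line
$\ell$ through $f(p)$ and $f(x)$. Its normal part is a section of
$\mathcal O(1)^{\oplus2}$ with two zeros, so it vanishes. Thus $\eta$ is a vector
field on $\ell$. At $z=-1$ it is tangent to $\{Y_3=0\}$, which is transverse to
$\ell$. So $\eta$ has three zeros, and $\eta=0$. The interior of $u$ avoids the
coordinate hyperplanes, and $df$ is injective away from them. Hence $\xi=0$.

By Lemma \ref{lem:count}, the leading term of the product is $\pm1$ at $x$.
\end{proof}

\section{Relations in Floer cohomology}\label{sec:rel}

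In this section, words denote their cohomology classes.

For $i\ne j$, the components for $CF(e_i+e_j)$ are a circle with $w=2/5$ and a
point with $w=12/5$. The lowest weight of the minimal model is thus $2/5$, and it
has rank one. By Proposition \ref{prop:const}, the classes $\theta_i\theta_j$ and
$\theta_j\theta_i$ are nonzero, so they are proportional. Consequently all words
of content $c$ agree up to nonzero scalars. We write $\theta^c$ for any one of
them.

\begin{prop}\label{prop:rel}
For distinct $i,j,k$ we have
\begin{enumerate}
\item[(a)] $\theta^{\one}=0$;
\item[(b)] $\theta_i^4$ is a scalar multiple of $\theta^{\one-e_i}$;
\item[(c)] $\theta_i^4\theta_j^4=0$ and $\theta_i^3\theta_j^3\theta_k^4=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The only component for $CF(\one)$ is $\rp^3$, with local system $N$. The group
$H^*(\rp^3;N)$ is the part of $H^*(S^3;\rr)$ on which the antipodal map acts by
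$-1$, and this is zero. So $HF(\one)=0$.

(b) The difference $4e_i-(\one-e_i)=5e_i-\one$ has sum zero, so
$\LL_{b+4e_i}=\LL_{b+\one-e_i}$. Both classes therefore lie in $HF(4e_i)$, which
is one-dimensional by Lemma \ref{lem:int}. It is spanned by $\theta^{\one-e_i}$,
by Proposition \ref{prop:tri}.

(c) By (b), $\theta_i^4\theta_j^4$ is a multiple of $\theta^{2\cdot\one-e_i-e_j}$,
which has $\theta^{\one}$ as a factor. Likewise
$\theta_i^3\theta_j^3\theta_k^4$ is a multiple of $\theta^{\one-e_k+3e_i+3e_j}$,
which has $\theta_i^4\theta_j^4$ as a factor.
\end{proof}

We now return to the pairs in Theorem \ref{thm:main}. Let
$g=\operatorname{diag}(1,\gamma^{a_1},\dots,\gamma^{a_4})$ with $0\le a_i\le4$, and
put $a=(0,a_1,\dots,a_4)$. Since $g=g^{2a}$ and $|2a|$ is even, the pair $(L,gL)$
with pushforward spin structure is $(\LL_0,\LL_{2a})$. Grade $L$ by $0$ and $gL$
by $2|a|/5$, as in the calculations of \cite{A}. Then
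\begin{equation}\label{eq:degree}
H^p(R_c;\Theta_{R_c})\ \text{ has weight }\ p+\frac{|c|}5\ \text{ and degree }\
p+\frac{|c|-2|a|}5 .
\end{equation}

\begin{corollary}\label{cor:rules}
Let $R_c$ be a component of $L\cap gL$, with $c\ne0$.
\begin{enumerate}
\item[(i)] If $|c|$ is odd, then $\Theta_{R_c}\cong N$.
\item[(ii)] If $|c|$ is even, then $\Theta_{R_c}$ is trivial and $1_c$ lifts.
\item[(iii)] If $|c|$ is even, and the entries of $c$ include $4,4$ or $3,3,4$,
then the component of $\delta$ with target in weight $|c|/5$ is nonzero.
\end{enumerate}
\end{corollary}
\begin{proof}
The local systems are given by Lemma \ref{lem:int}. If $|c|$ is even, then
$\LL_{2a}=\LL_c$. By Proposition \ref{prop:const} and (F4), a word of content $c$
gives a $\delta$-cocycle with reduction $\pm1_c$. In case (iii), this nonzero
cocycle is a coboundary over $\Lambda$, by Proposition \ref{prop:rel}(c).
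\end{proof}

\part{Calculations of Floer cohomology}

We prove Theorem \ref{thm:main} by applying Corollary \ref{cor:rules} to the
minimal model, with scalars extended to $\Lambda$. An admissible $c$ is specified
by its nonzero entries. The exponents $1,2,3,4$ in $g$ give the entries $2,4,1,3$
in $c\equiv2a$.

\section{Cases (1), (2) and (5): no differential for degree reasons}

In case (1), $H=H^*(\rp^3)$ lies in weights $0$ and $3$. In case (2), the only
entry of $c$ is even for $r=1,2$ and odd for $r=3,4$. Accordingly, $H$ is
$H^0(\rp^2)$ or $H^2(\rp^2;N)$, and it has rank one. In case (5), $H$ is the
cohomology of a point. No two weights differ by $1$ in any of these cases, so
$\delta=0$.

\section{Case (3): $L\cap gL\cong\rp^1$}

If $(r,s)$ is $(1,2)$ or $(3,4)$, then $c$ is $(2,4)$ or $(1,3)$, and $|c|$ is
even. The only possible differential is $H^0(\rp^1)\to H^1(\rp^1)$. It vanishes
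because $1_c$ lifts. For the other four pairs $|c|$ is odd, so
$H=H^*(\rp^1;N)=0$.

\begin{remark}\label{rem:error}
For $(r,s)=(1,2)$, the argument in \cite{A} finds six regular strips of energy
$E_0/2$ and treats them as the whole moduli space of that energy. However, each
point $[x_0:0:0:x_3:x_4]$ of $L\cap gL$ lies on the real line
\[
\{[x_0v:v':-v':x_3v:x_4v]\mid[v:v']\in\cp^1\}\subset X .
\]
Half of this line is a disc with boundary on $L$, also of energy $E_0/2$.
Attaching it to a constant strip gives a stable strip. These configurations belong
to the same compactified moduli space and are omitted from the count. The argument
above shows that the full count is zero.
\end{remark}

\section{Case (4): $L\cap gL\cong\rp^1\amalg\rp^0$}

Let $R_c$ be the circle and $R_{c'}$ the point. Then $c=(k,k)$ and
$c'=(5-k,5-k,5-k)$, where $k\equiv2r\pmod 5$. The local system on the circle is
trivial, and the three generators have the following weights.
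\[
\begin{array}{c|cc|ccc}
r&c&c'&H^0(\rp^1)&H^1(\rp^1)&H^0(\rp^0)\\ \hline
1&(2,2)&(3,3,3)&4/5&9/5&9/5\\
2&(4,4)&(1,1,1)&8/5&13/5&3/5\\
3&(1,1)&(4,4,4)&2/5&7/5&12/5\\
4&(3,3)&(2,2,2)&6/5&11/5&6/5
\end{array}
\]
For $r=1,4$ there are two weights, and each generator of the lower weight lifts by
Corollary \ref{cor:rules}(ii). So $\delta=0$.

For $r=2$, Corollary \ref{cor:rules}(iii) applied to $c$ shows that
$\delta:H^0(\rp^0)\to H^0(\rp^1)$ is an isomorphism. Only $H^1(\rp^1)$ survives.
For $r=3$, the same statement applied to $c'$ shows that
$\delta:H^1(\rp^1)\to H^0(\rp^0)$ is an isomorphism. Only $H^0(\rp^1)$ survives.

\section{Case (6): $L\cap gL\cong\rp^0\amalg\rp^0$}

Multiplying all the entries of $g$ by $\gamma^{-r}$ and permuting coordinates
replaces $(r,t)$ by $(-r,t-r)$ modulo $5$. This preserves the condition
$t\equiv3r$, so we may assume that $r$ is $1$ or $3$. The two points $R_c$ and
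$R_{c'}$ are then as follows.
\[
\begin{array}{c|cc|cc}
(r,t)&c&c'&w(R_c)&w(R_{c'})\\ \hline
(1,2)&(2,2,4)&(3,3,2)&8/5&8/5\\
(1,4)&(2,2,3)&(3,3,1)&7/5&7/5\\ \hline
(3,1)&(1,1,2)&(4,4,1)&4/5&9/5\\
(3,2)&(1,1,4)&(4,4,3)&6/5&11/5\\ \hline
(1,3)&(2,2,1)&(3,3,4)&1&2\\
(3,4)&(1,1,3)&(4,4,2)&1&2
\end{array}
\]
In the first two rows the weights are equal, so $\delta=0$. In the next two rows
$|c|$ is even, so $1_c$ lifts and again $\delta=0$. The last two rows are those
with $t\equiv3r$. There Corollary \ref{cor:rules}(iii) applies to $c'$, so
$\delta$ is an isomorphism from weight $1$ to weight $2$, and $HF(L,gL)=0$. This
completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
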